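\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}

\title{A short proof that a quadratic automorphism of $\C^3$\\ has a robust heterodimensional cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biebler proved that some polynomial automorphism of $\C^3$ has a robust heterodimensional cycle, and asked for an explicit degree. We give a short, self-contained proof of his theorem with an explicit map of degree $2$, the smallest possible degree. The tools are the Schwarz lemma, Rouch\'e's theorem and the contraction principle.
\end{abstract}

\section{Introduction}

Let $\Aut(\C^3)$ be the group of holomorphic automorphisms of $\C^3$, with the topology of locally uniform convergence of maps and their inverses. A \emph{basic set} of $g\in\Aut(\C^3)$ is a compact invariant set that is hyperbolic, transitive and locally maximal. Its \emph{index} is the complex dimension of its unstable bundle. We write $p\in W^s(q)$ if $|g^n(p)-g^n(q)|\to0$ as $n\to+\infty$, and $W^s(\Lambda)=\bigcup_{q\in\Lambda}W^s(q)$. Unstable sets $W^u$ are defined in the same way with $n\to-\infty$. Two basic sets of different indices form a \emph{heterodimensional cycle} if the unstable set of each meets the stable set of the other.

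Put
\[
\ell_0(y)=-0.9\,y,\qquad \ell_1(y)=1.2\,i\,y+2,
\]
and
\[
f(x,y,z)=\bigl(\,10^{9}x(x-1)+y,\ \ (1-x)\ell_0(y)+x\ell_1(y)+10^{-3}z,\ \ x\,\bigr).
\]
This quadratic map is a polynomial automorphism: from $f(x,y,z)$ one recovers $x$, then $y$, then $z$, by polynomial formulas.

\begin{theorem}
The map $f$ has a saddle fixed point $S$ of index $1$ and a basic set $K$ of index $2$ such that, for every $g\in\Aut(\C^3)$ close enough to $f$, the hyperbolic continuations $S_g$ and $K_g$ satisfy
\[
W^u(S_g)\cap W^s(K_g)\ne\emptyset
\qquad\text{and}\qquad
W^u(K_g)\cap W^s(S_g)\ne\emptyset .
\]
\end{theorem}

In particular, for every $d\ge2$, heterodimensional cycles occur on a nonempty open subset of the space of polynomial automorphisms of $\C^3$ of degree at most $d$. This fails for $d=1$, since an affine map has constant derivative and so all its basic sets have the same index.

\paragraph{Previous results.}
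The existence of a polynomial automorphism with the property in the Theorem is the main result of Biebler \cite{B25}, whose proof is the only one I know of. It uses Runge approximation and gives no bound on the degree. Its key mechanism is the blender of Bonatti and D\'iaz \cite{BD}. Blenders had been found in real quadratic families by D\'iaz, Kiriki and Shinohara \cite{DKS}, and in complex dynamics by Biebler \cite{B16}, Dujardin \cite{D} and Taflin \cite{T}. Robust cycles are also known for non-invertible endomorphisms of projective spaces; see Gauthier and Taflin \cite{GT} and the references there.

\paragraph{What is new.}
The explicit quadratic example answers the question on the degree in \cite{B25}, and the proof is simpler. In \cite{B25} a blender and a saddle are first built apart from each other. They are then joined by composing with six shears given by Runge's theorem. This requires control of local invariant manifolds, a transversality argument for one connection, and a parameter selection and an inclination argument for the other.

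Here no joining step is needed. The coordinate $x$ is a switch that chooses whether $\ell_0$ or $\ell_1$ acts on $y$. Always choosing $\ell_0$ contracts $y$, and gives $S$. Never choosing $\ell_0$ twice in a row expands $y$, because $0.9\cdot1.2>1$, and gives $K$. Under either rule one can keep $y$ in a fixed rectangle forever, so one can pass from either rule to the other. Accordingly, Lemma~\ref{hyp} produces both basic sets and Lemma~\ref{discs} produces both connections. The only information about $g$ that they use is the three sup-norm bounds in \eqref{form}.

The ideas borrowed are the following. The covering argument in Lemma~\ref{discs} is the blender mechanism of \cite{BD}, phrased with an invariant family of discs as in the flip-flop families of Bochi, Bonatti and D\'iaz \cite{BBD}. Lemma~\ref{hyp} follows the crossed mappings of Hubbard and Oberste-Vorth \cite{HO}, and finds orbits by solving for whole sequences, in the spirit of the anti-integrable limit \cite{AA}. No result of these papers is assumed.

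\section{Set-up}

For $j\in\{0,1\}$ define the closed disc $D_j$ and the closed polydisc $B_j$ by
\[
D_j=\{|x-j|\le10^{-3}\},\qquad
B_j=D_j\times\{|y|\le r_j\}\times\{|z|\le2\},\qquad r_0=45,\quad r_1=40 .
\]
Fix any $g\in\Aut(\C^3)$ such that the components of $g-f$ have modulus less than $10^{-3}$ on $B_0\cup B_1$. These maps form a neighbourhood of $f$. For $p=(x,y,z)\in B_j$ we can write
\begin{equation}\label{form}
\begin{gathered}
g(p)=\bigl(10^9x(x-1)+\alpha(p),\ \ell_j(y)+\beta(p),\ \gamma(p)\bigr),\\
|\alpha|<46,\qquad|\beta|<0.08,\qquad|\gamma|<2,
\end{gathered}
\end{equation}
with $\alpha,\beta,\gamma$ holomorphic near $B_j$. The bound on $\beta$ holds because
\[
(1-x)\ell_0(y)+x\ell_1(y)-\ell_j(y)=(x-j)\bigl(\ell_1(y)-\ell_0(y)\bigr)
\]
and $|\ell_1(y)-\ell_0(y)|\le1.5\cdot45+2<70$.

A point $p$ has \emph{itinerary} $\sigma\in\{0,1\}^\Z$ if $g^n(p)\in B_{\sigma_n}$ for all $n\in\Z$. Let
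\[
T_1=\{00\},\qquad T_2=\{01,10,11\}.
\]
For $k=1,2$, let $\Sigma_k$ be the set of sequences $\sigma$ with $\sigma_n\sigma_{n+1}\in T_k$ for all $n$. Thus $\Sigma_1$ consists of the zero sequence, and $\Sigma_2$ consists of the sequences without $00$. Let $\Lambda_k=\Lambda_k(g)$ be the set of points with itinerary in $\Sigma_k$.

\section{The two basic sets}

\begin{lemma}\label{hyp}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Each $\sigma\in\Sigma_k$ is the itinerary of exactly one point, and $\Lambda_k\subset\operatorname{int}(B_0\cup B_1)$.
\item[(b)] If the itinerary of $p$ agrees with that of $q\in\Lambda_k$ for all $n\ge0$, then $p\in W^s(q)$. If they agree for all $n<0$, then $p\in W^u(q)$.
\item[(c)] $\Lambda_k$ is a basic set of index $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write points as $(u,v)\in\C^k\times\C^{3-k}$, and accordingly $B_j=U_j\times V_j$. Let $jj'\in T_k$, $p=(x,y,z)\in B_j$ and $p'=(x',y',z')\in B_{j'}$. Since $x(x-1)=(x-j)(x+j-1)$, the equation $g(p)=p'$ is equivalent to the system
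\[
x=j+\frac{x'-\alpha(p)}{10^9(x+j-1)},\qquad
\begin{cases}
y'=\ell_0(y)+\beta(p)&\text{if }k=1,\\
y=\ell_j^{-1}(y'-\beta(p))&\text{if }k=2,
\end{cases}
\qquad z'=\gamma(p).
\]
Write this system as $(u,v')=\Phi_{jj'}(p,p')$. The holomorphic map $\Phi_{jj'}=(\Phi^u_{jj'},\Phi^v_{jj'})$ sends $B_j\times B_{j'}$ into the interior of $U_j\times V_{j'}$. Indeed, the fraction has modulus less than $10^{-7}$, we have $|\gamma|<2$, and for the middle coordinate
\[
\underbrace{0.9\cdot45+0.08<45}_{jj'=00},\qquad
\underbrace{(40+0.08)/0.9<45}_{jj'=01},\qquad
\underbrace{(45+2.08)/1.2<40}_{jj'=10,\ 11}.
\]

For a polydisc $\Delta$, let $\theta\Delta$ denote $\Delta$ shrunk by the factor $\theta$ about its centre. By compactness there is $\theta\in(0,1)$ such that each $\Phi_{jj'}$ takes values in the interior of $\theta(U_j\times V_{j'})$. Give the interior of every polydisc the maximum of the Poincar\'e metrics of its factors. We write $d$ for the distance and $\|\cdot\|$ for the norm on tangent vectors. By the Schwarz--Pick lemma, holomorphic maps between open polydiscs are $1$-Lipschitz. Shrinking by $\theta$ is $\theta$-Lipschitz, since $\theta/(1-\theta^2|w|^2)\le\theta/(1-|w|^2)$ on the unit disc. Hence each $\Phi_{jj'}$ is $\theta$-Lipschitz, for distances and for tangent vectors.

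\smallskip
(a) A sequence of points $p_n\in B_{\sigma_n}$ is an orbit if and only if, for all $n$,
\begin{equation}\label{fix}
p_n=\bigl(\Phi^u_{\sigma_n\sigma_{n+1}}(p_n,p_{n+1}),\ \Phi^v_{\sigma_{n-1}\sigma_n}(p_{n-1},p_n)\bigr).
\end{equation}
The right side always lies in $\theta B_{\sigma_n}$. It defines a $\theta$-contraction of $\prod_{n\in\Z}\theta B_{\sigma_n}$, which is bounded and complete for the distance $\sup_n d(p_n,q_n)$. So there is exactly one solution, and $\Lambda_k\subset\theta B_0\cup\theta B_1$.

\smallskip
(b) In the first case, the orbits of $p$ and $q$ satisfy the same equations \eqref{fix} for $n\ge1$. So $d_n=d(g^n(p),g^n(q))$ is bounded for $n\ge1$, and $d_n\le\theta\max(d_{n-1},d_n,d_{n+1})$ for $n\ge2$. Thus $\limsup d_n\le\theta\limsup d_n$, which gives $d_n\to0$. The second case is the same with $n\to-\infty$.

\smallskip
(c) The set $\Lambda_k$ is the maximal invariant subset of the compact set $\bigcup_{jj'\in T_k}\bigl(B_j\cap g^{-1}(B_{j'})\bigr)$, and lies in its interior by (a). So it is compact and locally maximal. The itinerary map $\Lambda_k\to\Sigma_k$ is a continuous bijection, hence a conjugacy with the shift. The shift is transitive: $\Sigma_1$ is a point, and in $\Sigma_2$ any two allowed words can be joined by a $1$.

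It remains to prove hyperbolicity. Let $(a,b)\in\C^k\times\C^{3-k}$ be a tangent vector at a point of $\Lambda_k$, and let $(a',b')$ be its image under $Dg$. The identity $(u,v')=\Phi_{jj'}(p,g(p))$ holds near that point. Differentiating it gives
\[
\max(\|a\|,\|b'\|)\le\theta\max(\|a\|,\|b\|,\|a'\|,\|b'\|).
\]
As $\theta<1$, the left side is at most $\theta\|a'\|$ when $\|b\|\le\|a\|$, and at most $\theta\|b\|$ when $\|a'\|\le\|b'\|$. So $Dg$ maps the cone field $C^u=\{\|b\|\le\|a\|\}$ into itself and expands its vectors by at least $1/\theta$, and $Dg^{-1}$ does the same for $C^s=\{\|a\|\le\|b\|\}$. This is the usual cone criterion for hyperbolicity with index $k$.

For completeness we recall the argument. Let $E^s$ and $E^u$ be the invariant fields of subspaces formed by the vectors with bounded forward and bounded backward orbit, respectively. Then $E^s\cap C^u=\{0\}$. Hence $\dim E^s\le3-k$ and $E^s\subset C^s$, so $Dg$ contracts $E^s$ by $\theta$. At a given point, any limit of the subspaces $Dg^{-n}(\{0\}\times\C^{3-k})$, $n\to+\infty$, has all its forward images in $C^s$, and therefore lies in $E^s$. Thus $\dim E^s=3-k$. Symmetrically, $E^u\subset C^u$ has dimension $k$ and $Dg^{-1}$ contracts it by $\theta$. So $E^u\oplus E^s$ is a hyperbolic splitting.
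\end{proof}

\section{An invariant family of discs}

Let
\[
X=\{|x|<10^3\},\qquad R=\{y\in\C:\ |\operatorname{Re}y|<3,\ |\operatorname{Im}y|<4\}.
\]
A \emph{horizontal disc} is a graph $\Gamma=\{(x,\eta(x),\zeta(x)):x\in X\}$, where $\eta$ and $\zeta$ are holomorphic, $\eta(X)\subset R$ and $|\zeta|<2$. Its \emph{height} is $\eta(0)$. For example, $X\times\{(0,0)\}$ is a horizontal disc. For horizontal discs $\Gamma$ and $\Gamma'$, draw an arrow $\Gamma\xrightarrow{\,j\,}\Gamma'$ if $\Gamma'\subset g(\Gamma\cap B_j)$.

\begin{lemma}\label{discs}
Every horizontal disc is the start of an arrow labelled $0$. It is also the start of a path labelled $1$ or $01$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be as above, with height $h$, and let $j\in\{0,1\}$. Since $|\eta|<5$, the part of $\Gamma$ over $D_j$ lies in $B_j$. For $x'\in X$ consider the equation
\[
10^9x(x-1)+\alpha(x,\eta(x),\zeta(x))=x',\qquad x\in D_j .
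\]
On $\partial D_j$ we have $|10^9x(x-1)|>10^5>|x'-\alpha|$. By Rouch\'e's theorem the equation has exactly one solution. This solution is simple, so it depends holomorphically on $x'$. Therefore $g(\Gamma\cap B_j)$ contains the graph $\Gamma_j$ of a holomorphic map $(\eta_j,\zeta_j):X\to\C^2$, and $|\zeta_j|<2$ by \eqref{form}.

Since $|\eta-h|<10$ on $X$, the Schwarz lemma gives $|\eta(x)-h|\le|x|/100<0.011$ on $D_j$. By \eqref{form},
\[
|\eta_j-\ell_j(h)|<1.2\cdot0.011+0.08<0.1\qquad\text{on }X .
\]
So $\Gamma_j$ is horizontal as soon as $|\operatorname{Re}\ell_j(h)|\le2.9$ and $|\operatorname{Im}\ell_j(h)|\le3.9$. Write $h=s+it$, with $|s|<3$ and $|t|<4$. Then
\[
\ell_0(h)=-0.9\,s-0.9\,t\,i,\qquad \ell_1(h)=(2-1.2\,t)+1.2\,s\,i .
\]
Thus $\Gamma_0$ is always horizontal, and $\Gamma_1$ is horizontal if $t\ge-1/2$. If $t<-1/2$, the height of $\Gamma_0$ has imaginary part greater than $0.45-0.1>0$, so an arrow labelled $1$ starts at $\Gamma_0$.
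\end{proof}

\section{Proof of the Theorem}

By Lemma~\ref{hyp}, $\Lambda_1(g)$ is a single saddle fixed point $S_g$ of index $1$, and $K_g=\Lambda_2(g)$ is a basic set of index $2$. For $g$ near $f$ these are the hyperbolic continuations of $S=S_f$ and $K=K_f$. Indeed, the continuation of $\Lambda_k(f)$ is by definition its image under an embedding $\phi$, close to the inclusion, with $g\circ\phi=\phi\circ f$. Since $\Lambda_k(f)$ lies in the interior of $B_0\cup B_1$, the map $\phi$ preserves itineraries. By Lemma~\ref{hyp}(a) its image is $\Lambda_k(g)$.

By Lemma~\ref{discs}, every horizontal disc is the start of an infinite path labelled $000\ldots$, and also of an infinite path whose label contains no $00$. Follow a path of one kind for $m$ steps, and then a path of the other kind for $m$ steps. This gives paths labelled
\[
0^m\,w_m\qquad\text{and}\qquad w'_m\,0^m,
\]
where $w_m$ and $w'_m$ are words of length $m$ without $00$.

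Given a path labelled $j_{-m}\ldots j_{m-1}$, apply $g^{-m}$ to any point of its last disc. The resulting point $p$ satisfies $g^n(p)\in B_{j_n}$ for $-m\le n<m$. Let $P_m$ and $Q_m$ be points obtained in this way from our two paths, and let $P$ and $Q$ be accumulation points of the sequences $(P_m)$ and $(Q_m)$. Since $B_0$ and $B_1$ are compact and disjoint, $P$ and $Q$ have itineraries, and:
\begin{itemize}
\item the itinerary of $P$ is zero at times $n<0$ and contains no $00$ at times $n\ge0$;
\item the itinerary of $Q$ contains no $00$ at times $n<0$ and is zero at times $n\ge0$.
\end{itemize}
A one-sided sequence without $00$ extends to an element of $\Sigma_2$ by adding $1$'s. So Lemma~\ref{hyp}(a) and (b) give
\[
P\in W^u(S_g)\cap W^s(K_g)\qquad\text{and}\qquad Q\in W^u(K_g)\cap W^s(S_g).
\]
This proves the Theorem. \qed

\end{document}
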